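\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\newcommand{\fdem}{\hfill $\square$}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{Bistable waves with nonlocal competition:\\ when they exist and when they connect 0 to 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the travelling waves of $\partial_tu=\partial_{xx}u+u(u-\theta)(1-\phi*u)$. When $\phi(0)>0$, Alfaro, Coville and Raoul obtained a wave joining 0 to an unknown state above $\theta$, and they identified this state with 1 for sufficiently focused kernels. We prove that a wave exists for every probability measure giving mass at least $5r^2$ to some interval $[-r,r]$. If $\hat\phi\geq0$, waves exist and all of them connect 0 to 1, whatever $\theta$ and whatever the width and the tails of the kernel. Three counterexamples complete the picture. The constant 5 cannot be replaced by an arbitrarily small one. For some smooth kernels with $\phi(0)>0$, no wave connects 0 to 1. Last, for every $\delta>0$, some even kernel with $\hat\phi\geq-\delta$ supports a wave connecting 0 to a nonconstant periodic state.
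\end{abstract}

\section{Introduction}\label{s:intro}

A population with an Allee threshold $0<\theta<1$ and a nonlocal competition can be described by
\begin{equation}\label{edp}
\partial_tu=\partial_{xx}u+u(u-\theta)(1-\phi*u)\quad\text{ in }(0,\infty)\times\R.
\end{equation}
In this paper the kernel $\phi$ is a Borel probability measure on $\R$, and we write
$$
\phi*u(x):=\int_\R u(x-y)\,\phi(dy),\qquad \hat\phi(k):=\int_\R e^{-iky}\,\phi(dy),\qquad g(s):=s(s-\theta).
$$
A {\it wave} is a speed $c\in\R$ together with a positive and bounded $U\in C^2(\R)$ such that
\begin{equation}\label{tw}
U''+cU'=g(U)(\phi*U-1)\ \text{ in }\R,\qquad \liminf_{x\to-\infty}U(x)>\theta,\qquad U(+\infty)=0.
\end{equation}
It {\it connects 0 to 1} if $U(-\infty)=1$. In the local case $\phi=\delta_0$, the front connecting 0 to 1 is unique up to translation and monotone \cite{FM}. For other kernels the comparison principle is lost.

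\medskip

For the nonlocal Fisher-KPP equation, which corresponds to $g(s)=s$, Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR} constructed waves and proved that they tend to 1 when $\hat\phi>0$. The same holds for rapid waves \cite{AC}. Periodic steady states and modulated fronts are studied in \cite{HR}, \cite{FH}, oscillations caused by a delay in \cite{DN}, and the different effects of the two sides of the kernel in \cite{HKNT}.

Waves for \eqref{edp} were constructed by Alfaro, Coville and Raoul \cite[Theorem 1.1]{ACR}, for bounded kernels with $\phi(0)>0$; their proof also uses a bound on $\phi'$ near the origin. The state behind the front is left undetermined. It is shown to be 1 in \cite[Proposition 1.2]{ACR} for the kernels $\frac1\sigma\phi(\frac\cdot\sigma)$ with $\sigma$ small, provided that $\theta\neq\frac12$ and that $m_2:=\int y^2\phi(dy)$ is finite. This relies on the sufficient condition $|c|>\sqrt{m_2}\,\Vert U\Vert_\infty^2$ of \cite[Lemma 5]{AC}. To our knowledge these are the best results available for \eqref{edp}, so that the limit is not known even for a Gaussian kernel of arbitrary width. For the related reaction $u^2(1-\phi*u)-du$, the limit is identified for narrow kernels in \cite{LLC}, and a periodic wake is observed numerically in \cite{HCY}. A bistable equation with delay, whose waves may oscillate, is treated in \cite{ADG}.

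\medskip

Our first result relaxes the assumption on the kernel.

\begin{theo}[Existence of a wave]\label{th:ex}
Assume that
\begin{equation}\label{H}
\phi([-r,r])\geq5r^2\quad\text{ for some }r>0.
\end{equation}
Then, for every $0<\theta<1$, there is a wave with $|c|\leq\frac1r$ and $U\leq\frac1{4r^2}$. It satisfies $U>\theta$ on $(-\infty,0)$, $U<\theta$ on $(0,\infty)$, and $U'<0$ near $+\infty$.
\end{theo}

Condition \eqref{H} holds for any density which is continuous and positive at 0. It also allows singular measures, and kernels vanishing near the origin. Our main result identifies the state behind the front without any smallness or moment assumption.

\begin{theo}[Waves connect 0 to 1]\label{th:one}
Assume that $\hat\phi\geq0$. Then \eqref{H} holds and, for every $0<\theta<1$, every wave connects 0 to 1.
\end{theo}

This covers the Gaussian, Laplace, Cauchy and tent kernels of any width. For other kernels we have the following criteria.

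\begin{prop}[Two criteria for convergence]\label{prop:crit}
Let $0<\theta<1$.
\begin{itemize}
\item[(i)] A wave $(c,U)$ connects 0 to 1 if, for some $G>g(\limsup_{x\to-\infty}U(x))$,
\begin{equation}\label{freq}
k^2+c^2+G\int_\R\Big(\cos ky+c\,\frac{\sin ky}k\Big)\phi(dy)\geq0,\quad\forall k>0.
\end{equation}
\item[(ii)] If $\int_\R\min(1,4|y|)\,\phi(dy)<\frac12$, then there is a wave connecting 0 to 1.
\end{itemize}
\end{prop}

\begin{rem}[Comparison with earlier conditions]
Item $(ii)$ applies to every kernel once it is sufficiently focused, including when $\theta=\frac12$ or $m_2=\infty$. The integral in \eqref{freq} is at least $1-m_1\sqrt{k^2+c^2}$, where $m_1:=\int|y|\phi(dy)\leq\sqrt{m_2}$. Hence $(i)$ contains the condition of \cite{AC} recalled above.
\end{rem}

One may hope that waves exist for all kernels, and that they always tend to 1, at least for even kernels. All of this is false.

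\begin{theo}[Three counterexamples]\label{th:opt}\
\begin{itemize}
\item[(i)] There is an absolute constant $\kappa_0>0$ such that no wave exists if $\theta\leq\frac13$, $\phi$ is supported in $(-\infty,0]$, and $\phi([-r,r])\leq\kappa_0r^2$ for all $r>0$.
\item[(ii)] For $\theta=\frac13$, there is a kernel $\phi\in C_c^\infty(\R)$ with $\phi(0)>0$ for which no wave connects 0 to 1.
\item[(iii)] For every $\delta>0$, there are $\theta\in(0,1)$ and an even, positive, Lipschitz, exponentially decaying kernel with $\hat\phi\geq-\delta$, which support a wave $(0,U)$ such that $U-\mathcal P\to0$ at $-\infty$. Here $\mathcal P>\theta$ is a nonconstant periodic steady state of \eqref{edp}.
\end{itemize}
\end{theo}

Thus \eqref{H} is optimal up to the value of its constant, the weak boundary condition of \cite[Theorem 1.1]{ACR} cannot be improved to $U(-\infty)=1$ under the assumptions made there, and the lower bound 0 in Theorem \ref{th:one} cannot be lowered. Two questions remain open for even kernels: whether \eqref{H} can be dropped, and whether at least one of the waves always connects 0 to 1.

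\medskip

Let us describe the proofs. Theorem \ref{th:ex} follows the degree scheme of \cite{BNS}, \cite{BNPR}, \cite{ACR}, and the bound at a maximum point is adapted from the last two papers. As in \cite{ADG}, we compute the degree among profiles crossing $\theta$ once. Since we only have to exclude solutions on the boundary of one set, a single radius $r$ suffices.

In the Fisher-KPP case, convergence to 1 can be obtained by testing the equation with $(U-1)/U$, which increases with $U$. The analogue $(U-1)/g(U)$ only increases for $U\leq1+\sqrt{1-\theta}$, and no such bound is available. We test with the nonlocal quantity $\phi*U-1$ instead. The resulting condition \eqref{freq} is a form of the circle criterion of control theory \cite{Zam}. We then pass from $L^2$ to $L^\infty$ by a localization argument, familiar for operators with off-diagonal decay \cite{SS}, which needs no moment of $\phi$.

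\medskip

Section \ref{s:box} solves the problem in a box, and Section \ref{s:line} completes the proof of Theorem \ref{th:ex}. Theorem \ref{th:one} and Proposition \ref{prop:crit} are proved in Section \ref{s:one}. Items $(i)$ and $(ii)$ of Theorem \ref{th:opt} are proved in Section \ref{s:ahead}, and item $(iii)$ in Section \ref{s:periodic}.

\section{The problem in a box}\label{s:box}

Assume \eqref{H} and set $M:=1/(4r^2)$. Since $5r^2\leq1$, we have $M\geq\frac54$. For $a>1$ and $0\leq\tau\leq1$, consider
$$
P_\tau(a)\quad\begin{cases}
u''+cu'=\tau g(u)(\phi*u-1)\quad\text{ in }(-a,a),\\
u(-a)=1,\qquad u(0)=\theta,\qquad u(a)=0,
\end{cases}
$$
where $u$ is extended by 1 on the left and by 0 on the right. We call a solution {\it admissible} if $|c|\leq2\sqrt M$, $0\leq u\leq M$, and $v:=u-\theta$ vanishes only at 0. In that case
\begin{equation}\label{lin}
v''+cv'=qv,\qquad q:=\tau u(\phi*u-1)\in[-M,M^2],
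\end{equation}
and $q\leq M$ wherever $u\leq1$.

\subsection{A priori estimates}

\begin{lem}[Strict bounds]\label{lem:bounds}
If $a$ is large enough then, for all $0\leq\tau\leq1$, admissible solutions satisfy $|u'|\leq4M^3$, $\max u<M$ and $|c|<2\sqrt M$.
\end{lem}

\noindent{\bf Proof.} Each interval of length one contains a point where $|u'|\leq M$. Integrating \eqref{lin} from that point gives $|u'|\leq M+|c|M+M^3\leq4M^3$.

Suppose that $u(x_m)=M$. Then $x_m$ is interior and $\tau>0$, so the equation gives $\phi*u(x_m)\leq1$. Let $J\subset(-a,a)$ be the component of $\{u>1\}$ containing $x_m$. On $J$ we have $u''+cu'\geq-M^2$. Integrating twice from $x_m$, and using $|c|\leq2\sqrt M=1/r$, we obtain for $x\in J$ with $s:=|x-x_m|/r\leq1$
$$
u(x)\geq M-M^2r^2(e^s-1-s)\geq\frac{6-e}4M>\frac45M\geq1.
$$
Hence $[x_m-r,x_m+r]\subset J$ and $\phi*u(x_m)>\frac45M\cdot5r^2=1$, a contradiction.

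Suppose now that $|c|=2\sqrt M$. The function $y:=e^{cx/2}v$ solves $y''=(M+q)y$, $y(0)=0$. Put $s:=|y'(0)|$, and let $-b$ be the largest point of $[-a,0)$ where $u=1$. We have $M+q\geq0$ everywhere and $M+q\leq2M$ on $[-b,a]$, so that
$$
|y(\pm a)|\geq sa,\qquad |y(x)|\leq sa\,e^{\sqrt{2M}|x|}\ \text{ on }[-b,a].
$$
If $c>0$, this gives $sa\leq e^{-\sqrt Ma}$ and $\theta e^{\sqrt Ma}\leq sa\,e^{\sqrt{2M}a}$. If $c<0$, it gives $sa\leq e^{-\sqrt Ma}$ and $(1-\theta)e^{\sqrt Mb}\leq sa\,e^{\sqrt{2M}b}$. In both cases $\min(\theta,1-\theta)\leq e^{-(2-\sqrt2)\sqrt Ma}$, which fails for large $a$. \fdem

\medskip

Fix $R>0$ such that $M\phi(\R\setminus[-R,R])\leq\frac{1-\theta}2$.

\begin{lem}[No return to $\theta$]\label{lem:return}
There is $\eta>0$, independent of $a$, such that admissible solutions of $P_1(a)$ satisfy
\begin{equation}\label{return}
|v(x')|\geq\min(|v(x)|,\eta)\quad\text{ whenever $x$ lies between $0$ and $x'$}.
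\end{equation}
Moreover $\phi*u\leq\frac{1+\theta}2$ and $u'<0$ on $(R,a)$.
\end{lem}

\noindent{\bf Proof.} Let $x_0$ be such that $v'(x_0)=0$ and $0<|v(x_0)|\leq\eta$. By \eqref{lin} and Gronwall's lemma, $|v|\leq C\eta$ on $[x_0-R,x_0+R]\cap[-a,a]$, where $C\geq1$ depends only on $M$ and $R$. Choose $\eta$ with $C\eta<\min(\theta,\frac{1-\theta}2)$. Then this interval contains neither $a$ nor $-a$, and
$$
\phi*u(x_0)\leq\theta+C\eta+\tfrac{1-\theta}2<1.
$$
Thus $q(x_0)<0$, and $x_0$ is a strict local maximum of $|v|$. So $|v|$ has no interior local minimum with value in $(0,\eta]$. Since $|v(\pm a)|>\eta$, this proves \eqref{return}.

On $(R,a)$ we have $\phi*u\leq\theta+M\phi((R,\infty))\leq\frac{1+\theta}2$ and $g(u)<0$. Hence $e^{cx}u'$ is increasing there, and we conclude with $u'(a)\leq0$. \fdem

\subsection{The degree argument}

\begin{prop}[An admissible solution]\label{prop:box}
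For all large $a$, Problem $P_1(a)$ has an admissible solution.
\end{prop}

\noindent{\bf Proof.} On the affine space $X:=\R\times\{w\in C^1([-a,a]):w(-a)=1,\ w(a)=0\}$, define
$$
\mathcal K_\tau(c,w):=(c+w(0)-\theta,\,u),
$$
where $u''+cu'=\tau g(w)(\phi*w-1)$, $u(-a)=1$, $u(a)=0$. This is a compact homotopy whose fixed points are the solutions of $P_\tau(a)$. Let $\Omega\subset X$ be the bounded open set of those $(c,w)$ such that
$$
|c|<2\sqrt M,\qquad\Vert w'\Vert_\infty<5M^3,\qquad0<w<M\text{ on }[-a,a),\qquad w'(a)<0,
$$
and $w-\theta$ has exactly one zero, which is simple.

Let $(c,u)\in\overline\Omega$ be a fixed point. Each of $u$ and $u-\theta$ is a nontrivial solution of a linear homogeneous second order equation, so its zeros are simple. It follows that $u>0$ on $[-a,a)$ and $u'(a)<0$. It also follows that the number of zeros of $u-\theta$ is stable under $C^1$ perturbations, hence equal to one. The solution is therefore admissible, and it lies in $\Omega$ by Lemma \ref{lem:bounds}. So $\deg(\text{Id}-\mathcal K_\tau,\Omega,0)$ does not depend on $\tau$.

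For $\tau=0$, the second component $u^c$ of $\mathcal K_0$ depends only on $c$. It is decreasing in $x$, and $u^c(0)=1/(1+e^{ca})$. The only fixed point has $c=\frac1a\ln\frac{1-\theta}\theta$ and belongs to $\Omega$ for large $a$. At this point the derivative of $\text{Id}-\mathcal K_0$ is $(\gamma,z)\mapsto(-z(0),z-\gamma\partial_cu^c)$, which is injective because $\partial_cu^c(0)\neq0$. The degree is thus $\pm1$. \fdem

\section{The wave on $\R$}\label{s:line}

\noindent{\bf Proof of Theorem \ref{th:ex}.} Let $(c_n,u_n)$ be given by Proposition \ref{prop:box} with $a_n\to\infty$. Along a subsequence, $c_n\to c$ and $u_n\to U$ in $C^2_{loc}(\R)$. The limit solves the equation in \eqref{tw}, with $|c|\leq1/r$, $0\leq U\leq M$ and $U(0)=\theta$.

\medskip

\noindent\emph{Step 1: $U'(0)<0$.} Otherwise $U'(0)=0$, and $U\equiv\theta$ by uniqueness for linear equations. Then, by \eqref{lin}, the functions $(u_n-\theta)/|u_n'(0)|$ converge locally uniformly to the solution of
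$$
y''+cy'+\theta(1-\theta)y=0,\qquad y(0)=0,\quad y'(0)=-1.
$$
Dividing \eqref{return} by $|u_n'(0)|\to0$, we find that $|y|$ is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. This is impossible. Indeed $y$ has other zeros if $c^2<4\theta(1-\theta)$, and otherwise $y$ tends to 0 at $+\infty$ or at $-\infty$.

\medskip

\noindent\emph{Step 2: behavior at infinity.} Inequality \eqref{return} passes to the limit. Together with Step 1, it shows that $U-\theta$ has the sign of $-x$ and is bounded away from 0 on $\{|x|\geq1\}$. Also $U>0$, since $U$ has no double zero. By Lemma \ref{lem:return}, $U'\leq0$ and $e^{cx}U'$ is increasing on $(R,\infty)$, so that $U'<0$ there. The limit $U(+\infty)\in[0,\theta)$ is a constant solution of the equation, hence it is 0. \fdem

\section{Convergence to 1}\label{s:one}

We shall use several times the following gradient bound, which does not depend on $c$: if $w\in C^2(\R)$ is bounded, then
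\begin{equation}\label{landau}
\Vert w'\Vert_\infty^2\leq4\,\Vert w\Vert_\infty\Vert w''+cw'\Vert_\infty.
\end{equation}
To check it, we may assume by symmetry that $c\geq0$ and $w'(0)=s>0$. If $|w''+cw'|\leq F$, then $w'(x)\geq s-F|x|$ on $[-s/F,0]$, whence $2\Vert w\Vert_\infty\geq s^2/(2F)$.

Let $(c,U)$ be a wave. Choose $x_n\to-\infty$ such that $|U(x_n)-1|\to N:=\limsup_{x\to-\infty}|U(x)-1|$. By \eqref{landau}, a subsequence of $U(\cdot+x_n)-1$ converges in $C^2_{loc}(\R)$ to a function $w$ with $|w|\leq N=|w(0)|$ and
\begin{equation}\label{entire}
\mathcal Lw:=w''+cw'-q\,\phi*w=0\quad\text{ in }\R.
\end{equation}
Here $q:=g(1+w)$ satisfies $0<\inf q\leq\sup q\leq g(\limsup_{-\infty}U)$. We have to prove that $w\equiv0$, and for this we regard $q$ as a given coefficient.

\begin{lem}[Coercivity]\label{lem:coer}
Assume \eqref{freq} and $0<\inf q\leq\sup q<G$. Then there is $C>0$ such that $\Vert z\Vert_{H^1}\leq C\Vert\mathcal Lz\Vert_{L^2}$ for all real $z\in H^2(\R)$.
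\end{lem}

\noindent{\bf Proof.} Put $D:=z''+cz'$, $W:=\phi*z$ and $f:=\mathcal Lz=D-qW$. By Plancherel's identity,
$$
\int_\R(D^2-G\,DW)=\frac1{2\pi}\int_\R k^2\Big[k^2+c^2+G\int_\R\Big(\cos ky+c\,\frac{\sin ky}k\Big)\phi(dy)\Big]|\hat z(k)|^2\,dk\geq0.
$$
Substituting $D=qW+f$, this reads
$$
\int_\R q(G-q)W^2\leq\int_\R(2q-G)fW+\int_\R f^2.
$$
Since $\inf q(G-q)>0$, we get $\Vert W\Vert_{L^2}\leq C\Vert f\Vert_{L^2}$, and then $\Vert D\Vert_{L^2}\leq C\Vert f\Vert_{L^2}$. As $\hat\phi$ is continuous with $\hat\phi(0)=1$, we have $1+k^2\leq C(|\hat\phi(k)|^2+k^4)$. Therefore $\Vert z\Vert_{H^1}^2\leq C(\Vert W\Vert_{L^2}^2+\Vert D\Vert_{L^2}^2)$, and the lemma follows. \fdem

\medskip

\noindent{\bf Proof of Proposition \ref{prop:crit} $(i)$.} Take $\chi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. For $L\geq1$ and $x_0\in\R$, put
$$
\chi_L(x):=\chi\Big(\frac{x-x_0}L\Big),\qquad N_L:=\sup_{x_1\in\R}\Vert w\Vert_{H^1(x_1-L,x_1+L)}<\infty.
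$$
From \eqref{entire},
$$
\mathcal L(\chi_Lw)=\chi_L''w+2\chi_L'w'+c\chi_L'w-q\int_\R\big(\chi_L(\cdot-y)-\chi_L\big)\,w(\cdot-y)\,\phi(dy).
$$
For fixed $y$, the function $\chi_L(\cdot-y)-\chi_L$ is bounded by $C\min(1,|y|/L)$ and is supported in four intervals of length $2L$. Lemma \ref{lem:coer} and Minkowski's inequality thus give
$$
\Vert w\Vert_{H^1(x_0-L,x_0+L)}\leq C\Big(\frac1L+\int_\R\min\Big(1,\frac{|y|}L\Big)\phi(dy)\Big)N_L,
$$
with $C$ independent of $x_0$ and $L$. The parenthesis tends to 0 as $L\to\infty$ by dominated convergence. Taking the supremum over $x_0$, we get $N_L\leq N_L/2$ for large $L$, so that $w\equiv0$. \fdem

\medskip

\noindent{\bf Proof of Theorem \ref{th:one}.} If $\hat\phi\geq0$, then $\phi$ is even and the integral in \eqref{freq} equals $\hat\phi(k)$. Hence \eqref{freq} holds for all $c$ and all $G>0$, and every wave connects 0 to 1. Next, $\hat\phi\geq\frac12$ near 0, so there is $\kappa>0$ such that, for $r\leq1$,
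$$
\phi([-r,r])\geq\int_\R\Big(1-\frac{|y|}r\Big)_+\phi(dy)=\frac r{2\pi}\int_\R\Big(\frac{\sin(kr/2)}{kr/2}\Big)^2\hat\phi(k)\,dk\geq\kappa r.
$$
This gives \eqref{H} for small $r$. \fdem

\medskip

\noindent{\bf Proof of Proposition \ref{prop:crit} $(ii)$.} The assumption implies $\phi([-\frac14,\frac14])>\frac12$, so Theorem \ref{th:ex} with $r=\frac14$ provides a wave with $U\leq4$. Then $q\leq16$, and $\Vert w'\Vert_\infty\leq8N$ by \eqref{landau}. Since $|w|$ is maximal at 0, equation \eqref{entire} gives $w(0)\,\phi*w(0)\leq0$. Therefore
$$
N\leq|w(0)-\phi*w(0)|\leq2N\int_\R\min(1,4|y|)\,\phi(dy),
$$
which forces $N=0$. \fdem

\section{Kernels looking ahead of the front}\label{s:ahead}

In this section $\theta\leq\frac13$. Given a wave, we set $u(t):=U(-t)$, $v:=u-\theta$ and $m(t):=1-\phi*U(-t)$. Then
\begin{equation}\label{time}
\ddot u-c\dot u+m\,uv=0,\qquad m\leq1,\qquad u(-\infty)=0,
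\end{equation}
the zeros of $v$ are simple, and $\dot u$ is bounded by \eqref{landau}. The mass of $\phi$ on $(-\infty,0)$ now acts as a delay. Note that
\begin{equation}\label{area}
\frac15\int_\theta^{3/4}g-\int_0^\theta|g|\geq\frac1{100}-\frac1{162}>\frac1{300}.
\end{equation}

\begin{lem}[Two facts on the speed]\label{lem:facts}\
\begin{itemize}
\item[(a)] Assume that $u$ reaches $\frac34$ for the first time at $t_1$, and that $m\geq\frac15$ on $(-\infty,t_1]$. Then $c\Vert\dot u\Vert_\infty\geq\frac1{300}$.
\item[(b)] Assume that $c>0$, and let $z=v$ or $z=-v$. If $z(t_0)\geq0$ and $\dot z(t_0)>\frac c2z(t_0)$, then $\dot z>\frac c2z>0$ after $t_0$, for as long as $mu\leq c^2/4$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} $(a)$ Let $(t',t_1)$ be the maximal interval ending at $t_1$ on which $\dot u>0$, with possibly $t'=-\infty$. At $t'$ we have $\dot u=0$ and, by \eqref{time}, $u\leq\theta$. Multiplying \eqref{time} by $\dot u$ and using \eqref{area}, we get
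$$
c\int_{t'}^{t_1}\dot u^2=\frac12\dot u(t_1)^2+\int_{t'}^{t_1}m\,g(u)\dot u\geq\frac1{300}.
$$
The integral on the left is at most $\Vert\dot u\Vert_\infty$.

$(b)$ The function $y:=e^{-ct/2}z$ solves $\ddot y=(c^2/4-mu)y$, with $y(t_0)\geq0$ and $\dot y(t_0)>0$. It therefore remains increasing. \fdem

\subsection{Non existence}

\noindent{\bf Proof of Theorem \ref{th:opt} $(i)$.} Suppose that a wave exists. Here $m(t)=1-\int u(t-s)\,\nu(ds)$, where $\nu$ is carried by $[0,\infty)$ and $\nu([0,s])\leq\kappa_0s^2$. If $u<\frac34$ everywhere, then $\ddot u-c\dot u$ stays below a negative constant for large $t$, which is impossible for bounded $u$ and $\dot u$. So $u$ reaches $\frac34$ at a first time $t_1$. We have $m\geq\frac14$ on $(-\infty,t_1]$, and $c>0$ by Lemma \ref{lem:facts} $(a)$.

Let $t_0$ be the last zero of $v$ before $t_1$, and let $\gamma:=\max(c,1)$, $\kappa:=1/(20e)$. Take any $T>t_1$ such that $v>0$ and $m>\frac15$ on $[t_1,T)$. We claim that
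\begin{equation}\label{spike}
v(t)\leq C\gamma^2e^{-\kappa\gamma(T-t)}\quad\text{ on }[t_1,T],
\end{equation}
where $C$ denotes absolute constants. All critical points of $u$ in $(t_0,T)$ are strict maxima. Hence, for some $t_2\in[t_1,T]$, $u$ increases on $[t_0,t_2]$ and decreases on $[t_2,T]$.

\medskip

\noindent\emph{Step 1: the height.} On $(-\infty,T]$, the function $p:=\dot u/u$ satisfies $\dot p\leq-p^2+cp+\frac13$. Thus $\dot p\leq-p^2/4$ wherever $p\geq2\gamma$. Since $p$ cannot blow up backwards in time, we get $\dot u\leq2\gamma u$. On the other hand, for $t_1\leq t\leq t_2-1/\gamma$, integration of \eqref{time} gives
\begin{equation}\label{slope}
\dot v(t)\geq\int_t^{t+1/\gamma}e^{-c(s-t)}(m\,uv)(s)\,ds\geq\frac{u(t)v(t)}{5e\gamma}.
\end{equation}
So at time $t_2-1/\gamma$ we have either $u<\frac34$ or $v\leq10e\gamma^2$. In both cases $u(t_2)\leq e^2u(t_2-1/\gamma)\leq C\gamma^2$.

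\medskip

\noindent\emph{Step 2: the rise.} If $t\in[t_1,t_2]$ and $u(t)<\gamma^2/4$, then $\gamma^2>3$, so $\gamma=c$, and Lemma \ref{lem:facts} $(b)$ yields $\dot v(t)>\frac\gamma2v(t)$. Using \eqref{slope} at the other points, we obtain $\dot v\geq\kappa\gamma v$ on $[t_1,t_2-1/\gamma]$.

\medskip

\noindent\emph{Step 3: the fall.} Assume that $d:=T-t_2>0$. Then $\dot v(t_2)=0$, so $u(t_2)\geq\gamma^2/4$ by Step 2, and $v(t_2)\geq\frac59u(t_2)\geq\gamma^2/8$. On $[t_2,T]$ we have $\ddot v\leq-v^2/5$. By concavity, $v\geq v(t_2)/2$ on the first half of this interval. Integrating twice over that half gives $v(t_2)\geq v(t_2)^2d^2/160$, so that $d\leq C/\gamma$. The three steps prove \eqref{spike}.

\medskip

Since $v(t_1)\geq\frac5{12}$, estimate \eqref{spike} bounds $T$, and we now take $T$ maximal. Then
$$
m(T)\geq\frac14-C\gamma^2\int e^{-\kappa\gamma s}\,\nu(ds)\geq\frac14-\frac{2C\kappa_0}{\kappa^2}>\frac15
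$$
if $\kappa_0$ is small. Therefore $v(T)=0$. Multiply \eqref{time} by $\dot u$ and integrate from $t_2$. Using $c>0$, $m\leq1$ and \eqref{area}, we find that $\frac12\dot u^2>\frac1{300}$ after $T$, for as long as $u$ decreases. Hence $u$ never stops decreasing and vanishes in finite time, a contradiction. \fdem

\subsection{A kernel for which no wave connects 0 to 1}

\noindent{\bf Proof of Theorem \ref{th:opt} $(ii)$.} Let $\rho$ be a smooth even probability density, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Take
$$
\theta=\tfrac13,\qquad\alpha=\tfrac1{100},\qquad\rho_h(y):=h\rho(hy),\qquad\phi:=\alpha\rho_h+(1-\alpha)\rho_h(\cdot+h).
$$
Suppose that, for a sequence $h\to\infty$, there are waves with $u(+\infty)=1$. Below, $h$ is large and the constants do not depend on $h$.

\medskip

\noindent\emph{Step 1: $U\leq400$.} Otherwise $U$ has a maximum $M>400$ at some $x_m$, where $\phi*U\leq1$. We have $U''+cU'\geq-M^2$ wherever $U\geq\theta$. On the right of $x_m$ if $c\geq0$, and on its left if $c<0$, this gives $U\geq M-M^2(x-x_m)^2/2\geq M/2$ for $|x-x_m|\leq M^{-1/2}$. Hence $1\geq\frac\alpha4M\min(1,hM^{-1/2})$, which is false for $h\geq20$. By \eqref{landau} we deduce that $|\dot u|\leq C$ and that, uniformly in $t$,
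\begin{equation}\label{m}
m(t)=1-\alpha u(t)-(1-\alpha)u(t-h)+O(1/h).
\end{equation}

\noindent\emph{Step 2: $7<c<40$ along a subsequence.} By \eqref{m} and Lemma \ref{lem:facts} $(a)$, we have $c\geq1/C$. If $c\geq40$, then $mu\leq c^2/4$ everywhere, and Lemma \ref{lem:facts} $(b)$ at the last zero of $v$ makes $v$ unbounded. So $c<40$.

Translate so that 0 is the first time at which $u=\frac16$. For $t\leq0$ we have $m\geq\frac12$ and $\ddot u-c\dot u\geq u/12$, whence $u\leq e^{t/4}$ by the maximum principle. In particular $u(\cdot-h)\to0$ locally uniformly. Along a subsequence, $(c,u)$ thus converges to $c_0>0$ and to a bounded solution of
$$
\ddot u_0-c_0\dot u_0+f(u_0)=0,\qquad f(s):=\alpha s(s-\theta)(100-s),\qquad u_0(-\infty)=0,\quad u_0(0)=\tfrac16.
$$
The energy $\frac12\dot u_0^2+\int_0^{u_0}f$ increases from 0. So $u_0$ tends at $+\infty$ to an equilibrium of positive energy, that is to 100, and $0<u_0<100$ by the maximum principle. The speed of such a bistable front is unique \cite{FM}, and for a cubic it is explicit: $c_0=\sqrt{\alpha/2}\,(100-2\theta)>7$.

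\medskip

\noindent\emph{Step 3: a bound on the growth rate.} We have $mu<c^2/4$ wherever $u\leq\theta$. By Lemma \ref{lem:facts} $(b)$ with $z=-v$, the function $u$ cannot cross $\theta$ downwards. After a translation, $v>0$ exactly on $(0,\infty)$. For $t\geq h$, \eqref{m} gives
$$
mu\leq u\,(0.67-0.01u)+O(1/h)\leq12<c^2/4.
$$
Since $v$ is bounded, Lemma \ref{lem:facts} $(b)$ now implies
\begin{equation}\label{rate}
p:=\dot v/v\leq c/2<20\quad\text{ on }[h,\infty).
\end{equation}

\noindent\emph{Step 4: the oscillations persist.} Call $t_1$ a {\it departure} if $u(t_1)=\frac34$ and $u\leq\frac34$ on $[t_1-h,t_1]$. The first time at which $u=\frac34$ is a departure. We show that each departure $t_1$ is followed by another one beyond $t_1+h$, which contradicts $u(+\infty)=1$.

On $[t_1,t_1+h]$, \eqref{m} gives $m\geq\frac15$ wherever $u\leq4$. Suppose that $u\leq4$ and $\dot u\leq0$ at some time in $[t_1,t_1+h-7]$. Then $u$ keeps decreasing with $\ddot v\leq-v/15$, and $v$ vanishes within a time $\frac\pi2\sqrt{15}<7$, which is excluded. So on this interval $\dot u>0$ wherever $u\leq4$. While $\frac34\leq u\leq4$ we have $\ddot u-c\dot u\leq-\frac1{16}$, and integration shows that this lasts at most a time $C_1$. Hence $u\geq4$ on $[t_1+C_1,t_1+h-7]$.

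By \eqref{m}, it follows that $m\leq-2$ on $[t_1+h+C_1,t_1+2h-7]$. On this interval $\dot p\geq p(c-p)+\frac23$, so that $\dot p\geq\frac13$ whenever $-\frac1{200}\leq p\leq\frac c2$. In view of \eqref{rate}, we must have $p<-\frac1{200}$ on $[t_1+h+C_1,t_1+2h-68]$. Thus $v$ decays at rate at least $\frac1{200}$ during a time $h-C_1-68$, and afterwards it grows at rate at most 20. Consequently, for some constant $C_2$,
$$
u\leq\tfrac34\quad\text{ on }\ \Big[t_1+h+C_2,\ t_1+2h+\frac h{4000}-C_2\Big].
$$
For large $h$ this interval is longer than $h$. Since $u(+\infty)=1$, it is followed by a departure. \fdem

\section{An even kernel with a periodic wake}\label{s:periodic}

We prove Theorem \ref{th:opt} $(iii)$. For $\frac14<\alpha<\frac13$, large $\omega$ and small $\ep$, chosen in this order, let
$$
\phi(x):=\frac\alpha{2\ep}e^{-|x|/\ep}+(1-\alpha)\,\ep\psi(\ep x),\qquad\psi(y):=\beta e^{-|y|}(1-\cos\omega y),\qquad\beta:=\frac{1+\omega^2}{2\omega^2}.
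$$
This is an even, positive, Lipschitz probability density. We have
$$
\hat\psi(k)=\frac{2\beta}{1+k^2}-\frac\beta{1+(k-\omega)^2}-\frac\beta{1+(k+\omega)^2}\geq-\beta,\qquad
\hat\phi(\ep k)=\frac\alpha{1+\ep^4k^2}+(1-\alpha)\hat\psi(k).
$$
As $\hat\psi$ vanishes at infinity, $\liminf_{\ep\to0}\inf\hat\phi\geq\alpha-(1-\alpha)\beta$. This is larger than $-\delta$ if $\alpha$ is close to $\frac13$ and $\omega$ is large.

\medskip

We use Fenichel's theorem, see \cite[Theorem 9.1]{Fen} and \cite{Sak}, in the following form. Consider a smooth system $\xi'=F_1(\xi,z,\ep)$, $z'=\ep F_2(\xi,z,\ep)$, possibly with parameters. Let $\mathcal M_0$ be a smooth graph, over a compact convex set $\mathcal Z$, of hyperbolic equilibria of $\xi'=F_1(\xi,z,0)$. For small $\ep\geq0$ there is a locally invariant graph $\mathcal M_\ep$ over $\mathcal Z$, each point of which carries a local stable and a local unstable fibre. These objects have any prescribed finite smoothness in the base point, $\ep$ and the parameters. For $\ep=0$ they reduce to $\mathcal M_0$ and to the local stable and unstable manifolds of its points. If the forward (backward) orbit of a base point stays over the interior of $\mathcal Z$, then the orbits starting on its stable (unstable) fibre stay close to it and converge to it. After a modification of the system for $z\notin\mathcal Z$, the graph $\mathcal M_\ep$ is the union of the orbits staying near $\mathcal M_0$ for all time. It can therefore be chosen invariant under a reversibility symmetry, and equal to $\mathcal M_0$ when the latter is invariant.

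\medskip

\noindent\emph{Step 1: reduction to a reversible system.} Write $\psi(y)=\sum_{j=-1}^1a_je^{-\mu_j|y|}$, with $\mu_j:=1+ij\omega$, $a_0:=\beta$ and $a_{\pm1}:=-\beta/2$. Introduce
$$
Q:=\frac1{2\ep}e^{-|\cdot|/\ep}*U,\qquad z_j^\pm(x):=\int_0^\infty e^{-\mu_js}U(x\pm s/\ep)\,ds.
$$
Since $z_{-j}^\pm=\overline{z_j^\pm}$, we regard $z=(z^+,z^-)$ as a point of $\R^3\times\R^3$. Put
$$
K(z):=\frac1\alpha\Big(1-(1-\alpha)\sum_ja_j(z_j^++z_j^-)\Big).
$$
The bounded steady states of \eqref{edp} correspond exactly to the bounded solutions of
$$
U'=P,\quad P'=\alpha g(U)(Q-K(z)),\quad(z_j^\pm)'=\pm\ep(\mu_jz_j^\pm-U),\quad\ep Q'=S,\quad\ep S'=Q-U.
$$
This system is reversible under $(U,P,Q,S,z^+,z^-)\mapsto(U,-P,Q,-S,z^-,z^+)$. We apply Fenichel's theorem with $\xi=(Q,S)$, over a large ball in the other variables. On the resulting manifold $Q=U+\ep H(U,P,z,\theta,\ep)$, and we are left with the reversible system
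\begin{equation}\label{sys}
U'=P,\qquad P'=\alpha g(U)\big(U-K(z)+\ep H\big),\qquad(z_j^\pm)'=\pm\ep(\mu_jz_j^\pm-U).
\end{equation}
For $\ep=0$, the points $(U,P)=(K(z),0)$ and $(0,0)$ are saddles when $K(z)>\theta$ and $K(z)>0$ respectively. A second application of the theorem, with $\xi=(U,P)$, gives two slow manifolds: $\mathcal M^1_\ep$, close to $\{U=K(z),P=0\}$, and $\mathcal M^0=\{U=P=0\}$.

\medskip

\noindent\emph{Step 2: the limit problem.} In the variable $y=\ep x$, the flow on $\mathcal M_\ep^1$ reads $\dot z=X_0(z)+\ep X_1(z,\theta,\ep)$. Here $X_0$ is the affine field obtained by setting $U=K(z)$. Consider
$$
\Delta(s):=\alpha+(1-\alpha)\sum_j\frac{2a_j\mu_j}{\mu_j^2-s^2},
$$
whose numerator has degree six. As $\omega\to\infty$, for fixed real $s>1$ and $\sigma$,
$$
\Delta(s)\to\alpha+\frac{1-\alpha}{1-s^2},\qquad\Delta(i\omega+i\sigma)\to\alpha-\frac{1-\alpha}{2(1+\sigma^2)}.
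$$
The first limit changes sign at $s=\alpha^{-1/2}$. The second one changes sign twice, because $\alpha<\frac13$. So for large $\omega$ the zeros of $\Delta$ are $\pm\lambda$, $\pm ik_1$, $\pm ik_2$, with $\lambda\to\alpha^{-1/2}$, $k_{1,2}=\omega+O(1)$ and $1<k_2/k_1<2$. Summing over these six zeros, the solutions of $\dot z=X_0(z)$ are
\begin{equation}\label{modes}
K(z)=1+\sum_sB_se^{sy},\qquad z_j^\pm=\frac1{\mu_j}+\sum_s\frac{B_se^{sy}}{\mu_j\mp s},
\end{equation}
and the symmetry exchanges $B_s$ and $B_{-s}$.

We keep only $B_\lambda=B\in\R$ and $B_{ik_1}=\overline{B_{-ik_1}}=A\in\mathbb C$, and we call $Z_0(B,A)$ the corresponding value of $z(0)$. Its $z^+$ component consists of the three values at $\mu=\mu_j$ of
$$
F(\mu):=\frac1\mu+\frac B{\mu-\lambda}+\frac A{\mu-ik_1}+\frac{\bar A}{\mu+ik_1}.
$$
The affine map $(B,A)\mapsto z^+$ is invertible, since a nonzero polynomial of degree at most two cannot have three roots. It vanishes at the point $(B_0,A_0)$ for which
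$$
F(\mu)=K_0\,\frac{(\mu-1)\big((\mu-1)^2+\omega^2\big)}{\mu(\mu-\lambda)(\mu^2+k_1^2)},\qquad K_0:=\frac{\lambda k_1^2}{1+\omega^2}.
$$
Computing residues, we find that $A_0\neq0$ and that, as $\omega\to\infty$,
$$
K_0\to\alpha^{-1/2}\in(\sqrt3,2),\qquad B_0\to\alpha^{-1/2}-1,\qquad A_0=O(1/\omega).
$$
Set $\theta_0:=K_0/2$ and $U_0(y):=1+B_0e^{\lambda y}+2\,\text{Re}(A_0e^{ik_1y})$, so that $U_0(0)=K_0$. We fix $\omega$ so large that
$$
\theta_0<1-2|A_0|\leq U_0<2\quad\text{ on }(-\infty,0].
$$

Write $Z_0(B_0,A_0)=(0,z_0^-)$. On $\mathcal M^0$, the forward orbit of this point has $z^+=0$ and tends to 0. Along it,
$$
\sum_ja_jz_j^-(y)=\int_{-\infty}^0\psi(y-s)U_0(s)\,ds\leq1,
$$
so that $K\geq1$. Hence both half orbits are bounded and stay in the regions of hyperbolicity, and we may take the sets $\mathcal Z$ to contain neighborhoods of them. From now on $(B,A,z^-,\theta)$ stays near $(B_0,A_0,z_0^-,\theta_0)$.

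\medskip

\noindent\emph{Step 3: orbits of $\mathcal M^1_\ep$ which are asymptotically periodic.} An orbit meeting the plane $\{z^+=z^-\}$ at times 0 and $T$ is $2T$-periodic; compare \cite{Dev}. This plane has the real coordinates $(B_\lambda,B_{ik_1},B_{ik_2})$, and for $\ep=0$ the condition at time $T$ is
$$
B_\lambda\sinh\lambda T=B_{ik_1}\sin k_1T=B_{ik_2}\sin k_2T=0.
$$
We fix $B_{ik_1}=|A|\neq0$. Since $k_2/k_1$ is not an integer, the solution $(B_\lambda,B_{ik_2},T)=(0,0,\pi/k_1)$ is nondegenerate, and it persists for small $\ep$ by the implicit function theorem. Shifting time by $\frac T\pi\arg A$, we obtain a nonconstant periodic orbit $\Gamma$ of $\mathcal M_\ep^1$ which depends continuously on $(A,\theta,\ep)$. For $\ep=0$ it is the orbit of $Z_0(0,A)$.

Let $\mathcal A$ be the linear part of $X_0$, $e_\lambda$ the eigenvector attached to $\lambda$ in \eqref{modes}, and $\Pi$ the spectral projection on $e_\lambda$. Extend $X_1$ to a globally Lipschitz field. Then $\Gamma+\zeta$ is a solution on $(-\infty,0]$ if
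$$
\zeta(y)=Be^{\lambda y}e_\lambda+\ep\int_0^ye^{\lambda(y-s)}\Pi\,n(s)\,ds+\ep\int_{-\infty}^ye^{\mathcal A(y-s)}(I-\Pi)\,n(s)\,ds,
$$
where $n:=X_1(\Gamma+\zeta)-X_1(\Gamma)$. The matrices $e^{\mathcal As}(I-\Pi)$ are bounded for $s\geq0$. So for small $\ep$ the right hand side is a contraction for both norms $\sup e^{-\lambda y/2}|\zeta|$ and $\sup e^{-\lambda y/4}|\zeta|$. The first norm gives a solution $\zeta=Be^{\lambda y}e_\lambda+O(\ep e^{\lambda y/2})$, and the second one gives its continuity with respect to the parameters. Since $B>0$, we have $K(\Gamma+\zeta)\geq1-2|A|-o(1)$ as $\ep\to0$, so the orbit stays over the interior of $\mathcal Z$.

Thus $Z_\ep(B,A,\theta):=\Gamma(0)+\zeta(0)$ is continuous in all its arguments and equals $Z_0(B,A)$ for $\ep=0$. Its backward orbit converges to $\Gamma$.

\medskip

\noindent\emph{Step 4: matching.} On the unstable fibre of $Z_\ep(B,A,\theta)$, take the point at a fixed small distance below $\mathcal M_\ep^1$, and follow it forward until $U=\theta$. On the stable fibre of $(0,z^-)\in\mathcal M^0$, take the point where $U$ has a fixed small positive value, and follow it backward until $U=\theta$. For $\ep=0$ both orbits reach $\{U=\theta\}$ transversally, with $z$ unchanged and with negative slopes $P_1$ and $P_0$ given by
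$$
P_1^2=2\alpha\int_\theta^Kg(s)(K-s)\,ds,\qquad P_0^2=-2\alpha\int_0^\theta g(s)(K-s)\,ds.
$$
In each formula $K$ is evaluated at the corresponding base point. Let $\Phi_\ep(B,A,z^-,\theta)\in\R^6\times\R$ be the difference between the values of $(z,P^2)$ at the two arrival points. It is continuous in all its arguments, including $\ep$.

The first six components of $\Phi_0$ are $Z_0(B,A)-(0,z^-)$. They do not depend on $\theta$ and, by Step 2, they have a nondegenerate zero at $(B_0,A_0,z_0^-)$. At this point the last component is
$$
2\alpha\int_0^{K_0}g(s)(K_0-s)\,ds=\frac\alpha6K_0^3(K_0-2\theta),
$$
which has a simple zero at $\theta_0$. Hence $\Phi_0$ has a nondegenerate zero. By the Brouwer degree, $\Phi_\ep$ has a zero nearby for small $\ep>0$.

This gives a bounded solution of \eqref{sys} on $\R$, and therefore a steady state $U$ of \eqref{edp}. At $-\infty$ it converges to the $U$ component $\mathcal P$ of $\Gamma$. This is a nonconstant periodic steady state, with $\min\mathcal P>\theta$. At $+\infty$ it tends to 0. By construction $U$ is positive up to the point chosen on the stable fibre. Beyond that point $U''=\alpha(U-\theta)(Q-K)\,U$ with a positive coefficient, so $U>0$ by the maximum principle. Thus $(0,U)$ is the required wave. \fdem

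\end{document}
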